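\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\Ball}{{\mathbb B}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bb}{{\rm b}}
\newcommand{\rb}{\tilde{\rm b}}
\newcommand{\Co}{{\rm Co}}
\newcommand{\St}{{\rm St}}

\begin{document}
\title[Sharp topological lower bounds for computation trees]
{Sharp topological lower bounds for algebraic computation trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification 68Q17, 14P25}

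\begin{abstract}
Let $\Sigma \subset \Real^n$ be a union of $\ell$ locally closed semialgebraic sets.
We prove that every algebraic computation tree for $\Sigma$ has height at least
$c\log(\bb(\Sigma))/\ell$, where $\bb(\Sigma)$ is the sum of {\em all} singular Betti numbers and $c>0$ is absolute.
For individual Betti numbers we show that, for all $0\le m<n$, $\ell\ge 1$ and $B\ge 2$,
the least height compatible with $\bb_m(\Sigma)\ge B$ is
$$\Theta\left(\frac{m+\log B}{\min\{m+1,\ n-m,\ \ell\}}+\log(m+2)\right).$$
This strengthens a theorem of Gabrielov and Vorobjov.
In particular, the analogue of Yao's bound for singular homology is true for locally closed sets and false for general ones.

For a projection $\rho$ we prove the lower bound $c\log(\bb_m(\rho(\Sigma)))/(m+1)$, in which the denominator was
previously $(m+1)^2$, and show that it too is optimal.
\end{abstract}
\maketitle

\section{Introduction}

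A semialgebraic set with complicated topology cannot be recognized by a short sequential computation.
In this paper we determine, up to absolute constant factors, how much can be deduced in this way from a singular Betti number.
The model of computation is the following one.

\begin{definition}
An {\em algebraic computation tree} $\mathcal T$ with inputs in $\Real^n$, $n \ge 1$, is a finite rooted tree.
A {\em computation vertex} has one child. It adds, subtracts or multiplies two quantities, each being a real constant,
an input variable or the result of an ancestor.
A {\em branch vertex} has three children, and selects one by the sign of such a quantity.
Each leaf is marked Yes or No, and the inputs arriving at it form its {\em leaf set}.
The tree {\em tests membership} in the union of its Yes leaf sets.

The {\em multiplicative height} of $\mathcal T$ is the largest total number, on a path from the root to a leaf, of branch vertices
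and of multiplications of two non-constant polynomials.
\end{definition}

Allowing divisions changes the height by at most a constant factor, since numerators and denominators can be stored separately.
Our lower bounds hold for the multiplicative height, hence for the height. Our upper bounds hold for the height.
Logarithms are to base 2 unless indicated otherwise.

Let $k$ be the height of a tree testing membership in $\Sigma\subset\Real^n$, and let $c_1,c_2$ stand for absolute positive constants.
Ben-Or \cite{BenOr} showed that $k\ge c_1\log \bb_0(\Sigma)-c_2n$.
For bounded locally closed $\Sigma$, Yao \cite{Yao} obtained
\begin{equation}\label{eq:yao}
k\ge c_1\log \bb^{BM}(\Sigma)-c_2n,
\end{equation}
where $\bb^{BM}$ is the sum of Borel-Moore Betti numbers.
For non-compact sets this sum may be far from the sum $\bb(\Sigma)$ of singular Betti numbers. For instance, it vanishes on any product
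with $[0,1)$.
Gabrielov and Vorobjov \cite{GV17} treated singular homology and arbitrary $\Sigma$. They proved that
\begin{equation}\label{eq:gv}
k\ge \frac{c_1\log \bb_m(\Sigma)}{m+1}-c_2n
\end{equation}
and, for the projection $\rho:\Real^n\to\Real^{n-r}$, that
\begin{equation}\label{eq:gvproj}
k\ge \frac{c_1\log \bb_m(\rho(\Sigma))}{(m+1)^2}-\frac{c_2n}{m+1}.
\end{equation}
For the total Betti number their bound is $k=\Omega(\log(\bb(\Sigma))/n)$.
More recently, Basu and Parida \cite{BP} gave bounds in terms of $\bb_0$, for subsets of a variety, which do not involve $n$.
We know of no earlier improvement of the denominators in (\ref{eq:gv}) and (\ref{eq:gvproj}), and of no proof that
a denominator is needed.

Our first result (Theorem~\ref{th:main}) says that the loss in (\ref{eq:gv}), compared with (\ref{eq:yao}), is controlled by how far
$\Sigma$ is from being locally closed.
If $\Sigma$ is a union of $\ell$ locally closed semialgebraic sets, then
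$$k\ge \frac{\log \bb(\Sigma)}{32\,\ell}.$$
Every semialgebraic set is such a union for some $\ell$.
The $\ell$ sets need not be related to the tree, and nothing is assumed about their complexity.
The case $\ell=1$ is Yao's bound for singular homology.
Furthermore, whenever $\bb_m(\Sigma)\neq0$,
$$k\ge \frac{m+\log \bb_m(\Sigma)}{37\min\{m+1,\ n-m,\ \ell\}}.$$

Our second result (Theorem~\ref{th:proj}) replaces (\ref{eq:gvproj}) by
$$k\ge \frac{\log \bb_m(\rho(\Sigma))}{14(m+1)}.$$
Thus (\ref{eq:gv}) survives projection with no further loss.

Thirdly, we show that the last two bounds, supplemented by the easy inequality $k\ge\log_3(m+1)$, are optimal up to constant factors
in the whole range of the parameters (Corollary~\ref{cor:theta}).
It follows that for general $\Sigma$ there is no bound of the form $k\ge c_1\log\bb(\Sigma)-\psi(n)$, whatever the function $\psi$.
No effort is made to optimize the constants.

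To prove the first result we order the leaves so that the unions of initial segments are closed.
Each of these closed sets is described by the polynomials on a single path, so a Boolean combination of a few of them has
small homology.
The main step (Lemma~\ref{le:alt}) bounds the homology of $\Sigma$ through combinations of only $2\ell$ of them.
It is a recursion which stops because membership in $\Sigma$ cannot alternate many times along a flag of simplices.

Several ingredients are borrowed.
The reduction to quadratic equations comes from \cite{BenOr}, and the use of Borel-Moore subadditivity from \cite{Yao}.
Cutting along neighbourhoods of successively smaller sizes is in the spirit of \cite{GV05}.
The quantity $\min\{m+1,n-m\}$, produced by Alexander duality, already occurs in the bound of \cite[Theorem~6.3]{GV09} for sets
defined by formulae.
For projections we use, as does \cite{GV17}, the approximation from \cite{GV09} and the inequality from \cite{GVZ}.
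The gain there comes from applying that inequality to a {\em disjoint} union of approximated leaf sets.

\section{Topological tools}

Homology is singular, with rational coefficients.
We write $\bb_q(X)$ and $\rb_q(X)$ for the Betti numbers and the reduced Betti numbers, with $\rb_{-1}(\emptyset)=1$, and
$\bb(X)$, $\rb(X)$ for their sums over all $q$.
Basic facts on semialgebraic sets can be found in \cite{BCR}.
In particular, a semialgebraic $S\subset\Real^d$ is homotopy equivalent to its intersection with any sufficiently large closed ball
centered at $0$. Also, $\bb_q(S)=0$ for $q>d$ and for $q=d\ge1$.

\subsection{Upper bounds on Betti numbers}

\begin{definition}\label{def:compl}
A family of polynomials in $\x=(x_1,\ldots,x_d)$ has {\em complexity at most $t$} if there are polynomials $u_1,\ldots,u_t$ such that
each $u_i$ is a product of two affine functions of $\x,u_1,\ldots,u_{i-1}$, and each member of the family is an affine function of
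$\x,u_1,\ldots,u_t$.
\end{definition}

Complexity is subadditive under unions of families.
It does not grow if we adjoin polynomials differing from the given ones by constants, or restrict to a linear subspace.
The polynomials tested along a path with $t$ multiplications of non-constant polynomials have complexity at most $t$.
By looking at the $\x$-parts of the affine functions in the definition, we see that
\begin{equation}\label{eq:forms}
\begin{array}{c}
\text{\em in a family of $s$ polynomials of complexity at most $t$, all members}\\
\text{\em are polynomials in the same $s+2t$ linear forms.}
\end{array}
\end{equation}

\begin{lemma}\label{le:milnor}
Let $p_1,\ldots,p_\sigma$ be polynomials on $\Real^d$ such that those of degree greater than $2$ form a family of complexity at most $t$.
\begin{itemize}
\item[(i)] If $X$ is defined by imposing, for each $i$, one of the conditions $p_i\ge0$, $p_i\le 0$, $p_i=0$, then
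$\bb(X)\le 3^{d+t+\sigma}$.
\item[(ii)] Let $X$ be a compact subset of a closed ball $\Ball$, such that membership of a point of $\Ball$ in $X$ is determined by
the signs of $p_1,\ldots,p_\sigma$. Then $\bb(X)\le 5^\sigma 3^{d+t+\sigma+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Treat $u_1,\ldots,u_t$ as new variables, subject to their defining equations.
Replace each inequality $\pm p_i\ge0$ by $\pm p_i=w_i^2$ with a new variable $w_i$.
We get a set $V$ given by equations of degree at most 2 in at most $d+t+\sigma$ variables.
By Milnor's theorem \cite{Milnor}, equations of degree at most $D$ in $e\ge1$ variables define a set with total Betti number at most
$D(2D-1)^{e-1}$. Hence $\bb(V)\le3^{d+t+\sigma}$.
The projection $V\to X$ has a continuous section, given by $w_i\ge0$, so $\bb(X)\le\bb(V)$.

(ii) If $A'$ is closed in a locally closed semialgebraic set $A$, then by the long exact sequence each of the numbers
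$\bb^{BM}(A)$, $\bb^{BM}(A')$, $\bb^{BM}(A\setminus A')$ is at most the sum of the other two.
For compact sets $\bb^{BM}=\bb$.
Splitting $X$ by the sign of one polynomial at a time, we bound $\bb(X)$ by the sum of $\bb^{BM}$ over the realizations in $\Ball$
of all sign conditions.
Next write $\{\pm p_i>0\}=\{\pm p_i\ge0\}\setminus\{p_i=0\}$, again for one $i$ at a time.
This produces $(1+2+2)^\sigma$ compact sets. Part (i) applies to each of them, with one more polynomial to define $\Ball$.
\end{proof}

\subsection{Triangulations}

\begin{proposition}[\cite{Coste}, Theorem~4.5]\label{pr:triang}
Let $X$ be a compact semialgebraic set, and $g:X\to\Real$ a continuous semialgebraic function.
Given finitely many semialgebraic subsets of $X$, there is a finite semialgebraic triangulation of $X$ in which each of them
is a union of open simplices and $g$ is affine on every simplex.
\end{proposition}

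Let $\Delta$ be a finite simplicial or cubical complex, $\Delta'$ its barycentric subdivision, and $S$ a union of open cells of
$\Delta$.
Denote by $\Co(S)$ the full subcomplex of $\Delta'$ spanned by the vertices lying in $S$, and by $\St(S)$ the union of the open stars
of these vertices in $\Delta'$.
The next fact is standard.

\begin{lemma}\label{le:core}
The inclusions $\Co(S)\subset S\subset\St(S)$ hold and are homotopy equivalences.
\end{lemma}

\begin{proof}
The open simplex of $\Delta'$ given by a flag $\tau_0<\cdots<\tau_q$ lies in the open cell $\tau_q$. This gives the inclusions.
Shrinking to zero the barycentric coordinates of the vertices outside $S$, and rescaling the others, deforms $\St(S)$ onto $\Co(S)$.
If $\tau_q\subset S$, the coordinate of its barycenter stays positive, so the deformation preserves $S$.
\end{proof}

Suppose that $\Delta$ triangulates the sphere $\Sph^n=\Real^n\cup\{\infty\}$. The set $\St(S)$ is the complement of the subcomplex
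$\Co(\Sph^n\setminus S)$.
Hence Alexander duality is valid for every semialgebraic $S\subset\Sph^n$:
\begin{equation}\label{eq:alex}
\rb_q(S)=\rb_{n-1-q}(\Sph^n\setminus S).
\end{equation}

\begin{lemma}\label{le:cut}
Let $S\subset X$ be semialgebraic sets with $X$ compact, and let $g\ge0$ be a continuous semialgebraic function on $X$.
Suppose that $G=g^{-1}(0)$ is either contained in $S$ or disjoint from $S$.
Then for all sufficiently small $\eps>0$,
$$\bb(S)\le\bb(G)+\bb(S\cap\{g\ge\eps\})+\bb(S\cap\{g=\eps\}).$$
\end{lemma}

\begin{proof}
Apply Proposition~\ref{pr:triang} to $g$ and $S$, and let $2\eps$ be less than all positive values of $g$ at vertices.
A point with $0<g<2\eps$ is uniquely of the form $(1-u)a+ua'$ with $0<u<1$. Here $a$ belongs to the face of its simplex spanned by the
vertices in $G$, and $a'$ to the opposite face.
The open segment $(a,a')$ lies in one open simplex, and along it $g$ increases linearly from $0$ to $g(a')>2\eps$.

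Motion along these segments is a deformation retraction of $S\setminus G$ onto $S\cap\{g\ge\eps\}$. This settles the case
$G\cap S=\emptyset$.
If $G\subset S$, the same motion deforms $S\cap\{g<2\eps\}$ onto $G$, and $S\cap\{0<g<2\eps\}$ onto $S\cap\{g=\eps\}$.
Now use the Mayer-Vietoris sequence of the open cover of $S$ by $S\setminus G$ and $S\cap\{g<2\eps\}$.
\end{proof}

\subsection{Betti numbers of images}

\begin{proposition}[\cite{GVZ}, Theorem~1]\label{pr:descent}
Let $f:X\to X'$ be a continuous semialgebraic surjection of compact semialgebraic sets, and let
$W_p=\{(a_0,\ldots,a_p)\in X^{p+1}|\> f(a_0)=\cdots=f(a_p)\}$. Then
$$\bb_m(X')\le\sum_{p+q=m}\bb_q(W_p).$$
\end{proposition}

\section{General lower bounds}

\begin{theorem}\label{th:main}
Let a tree $\mathcal T$ of multiplicative height $k$ test membership in $\Sigma\subset\Real^n$, and let $\Sigma$ be a union of
$\ell\ge1$ locally closed semialgebraic sets.
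\begin{itemize}
\item[(i)] The total Betti number satisfies $\bb(\Sigma)\le2^{32\ell k}$.
\item[(ii)] If $\bb_m(\Sigma)\ne0$ and $\mu=\min\{m+1,\ n-m,\ \ell\}$, then
$$k\ge\max\left\{\frac{m+\log\bb_m(\Sigma)}{37\mu},\ \log_3(m+1)\right\}.$$
\end{itemize}
\end{theorem}

If $k=0$, then $\Sigma$ is $\emptyset$ or $\Real^n$ and the theorem is trivial. We assume that $k\ge1$.

Order the children of each branch vertex by their signs as $0,+,-$.
Let $L_1,\ldots,L_N$ be the leaf sets in the resulting lexicographic order; here $N\le3^k$.
Intervals of indices will always be intervals of integers.
Let $[1,N]=Y\sqcup Z$ be the partition into Yes and No leaves.
Put
$$L_0=\{\infty\}\subset\Sph^n,\qquad L_I=\bigcup_{i\in I}L_i \quad (I\subset[0,N]),\qquad F_j=L_{[1,j]}.$$
Thus $\Sigma=L_Y$, $F_0=\emptyset$, and $L_{[a,b]}=F_b\setminus F_{a-1}$ for $1\le a\le b$.

\begin{lemma}\label{le:closed}
Let $f_1,\ldots,f_s$ be the polynomials tested on the path to the $j$-th leaf.
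Then $F_j$ is the zero set of a function $g_j\ge0$ built from $0,\pm f_1,\ldots,\pm f_s$ by means of $\max$ and $\min$.
In particular, $F_j$ is closed, and for any $\eps\ge0$ the sign of $g_j-\eps$ is determined by the signs of the polynomials $f_i\pm\eps$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_s$ be the signs chosen along the path.
A point lies in $F_j$ exactly when the sequence of signs of $f_1,\ldots,f_s$ at this point is lexicographically at most
$(e_1,\ldots,e_s)$.
Put $\gamma_{s+1}=0$ and
$$\gamma_i=\begin{cases}
\max\{f_i,\,-f_i,\,\gamma_{i+1}\}&\text{if } e_i=0,\\
\max\{-f_i,\,\min\{f_i,\gamma_{i+1}\}\}&\text{if } e_i=+,\\
\max\{0,\,\min\{-f_i,\gamma_{i+1}\}\}&\text{if } e_i=-.
\end{cases}$$
Then $\gamma_i\ge0$. Moreover, $\gamma_i=0$ if and only if either the sign of $f_i$ precedes $e_i$, or it equals $e_i$ and $\gamma_{i+1}=0$.
Take $g_j=\gamma_1$.
\end{proof}

\begin{lemma}\label{le:few}
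Let $\nu\ge1$, and let $S\subset\Real^n$ be a Boolean combination of at most $\nu$ of the sets $F_j$.
Then $\rb(S)\le2^{13\nu k}$, and $\rb_q(S)=0$ for $q>2\nu k$.
\end{lemma}

\begin{proof}
Allowing repetitions, let the sets be $G_i=F_{j_i}$, where $1\le j_1\le\cdots\le j_\nu$. Put $G_0=\emptyset$ and $G_{\nu+1}=\Real^n$.
Each difference $G_i\setminus G_{i-1}$ is contained in $S$ or disjoint from $S$.

Let the $\nu$ paths contain altogether $s$ tests and $t$ multiplications of non-constant polynomials, counted separately on each path.
Then $s+t\le\nu k$.
By (\ref{eq:forms}), the tested polynomials, and hence $S$, are invariant under translations by a linear subspace of codimension
$d\le s+2t\le2\nu k$.
Restricting all sets and functions to a complementary subspace $\Real^d$ does not change the homotopy type of $S$.
This proves the second assertion. From now on we work in $\Real^d$.

Choose a closed ball $\Ball$ with $S\cap\Ball\simeq S$.
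For $0\le i\le\nu$ we construct a list ${\mathcal X}_i$ of $2^i$ compact sets disjoint from $G_i$, beginning with ${\mathcal X}_0=(\Ball)$.
If $X\in{\mathcal X}_{i-1}$, then $X\cap G_i\subset G_i\setminus G_{i-1}$. So Lemma~\ref{le:cut} gives $\eps=\eps(X)>0$ such that
$$\bb(S\cap X)\le\bb(X\cap G_i)+\bb(S\cap X')+\bb(S\cap X''),$$
where $X'=X\cap\{g_{j_i}\ge\eps\}$ and $X''=X\cap\{g_{j_i}=\eps\}$.
Let ${\mathcal X}_i$ consist of all these $X'$ and $X''$.
For $X\in{\mathcal X}_\nu$ the set $S\cap X$ is either $X$ or empty. Therefore
$$\bb(S)\le\sum_{i=1}^{\nu+1}\ \sum_{X\in{\mathcal X}_{i-1}}\bb(X\cap G_i).$$

There are fewer than $2^{\nu+1}$ terms. Each involves a compact subset of $\Ball$ defined by at most one condition on each of
$g_{j_1},\ldots,g_{j_\nu}$.
By Lemma~\ref{le:closed}, this subset is determined by the signs of at most $2s$ polynomials, forming a family of complexity at most $t$.
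Lemma~\ref{le:milnor}(ii) bounds the term by
$$5^{2s}\,3^{(s+2t)+t+2s+1}=3\cdot675^s\,27^t\le3\cdot675^{\nu k}.$$
Hence $\bb(S)\le6\cdot2^\nu\,675^{\nu k}\le8100^{\nu k}\le2^{13\nu k}$. Finally, $\rb(S)\le\max\{\bb(S),1\}$.
\end{proof}

We now reduce $\Sigma$ to the sets covered by Lemma~\ref{le:few}.
Write $\Sigma=\Lambda_1\cup\cdots\cup\Lambda_\ell$ with $\Lambda_i$ locally closed and semialgebraic.
Fix a triangulation $\Delta$ of $\Sph^n$ in which all $L_j$ and all $\Lambda_i$ are unions of open simplices. Its size will play no role.
Give a vertex of $\Delta'$ the {\em label} $j$ if it lies in $L_j$. Let $\lambda(\sigma)$ be the set of labels of the vertices of a
simplex $\sigma$ of $\Delta'$.

\begin{lemma}\label{le:flag}
No set $\lambda(\sigma)$ contains a sequence $y_0<z_1<y_1<\cdots<z_\ell<y_\ell$ with all $y_i\in Y$ and all $z_i\in Z$.
\end{lemma}

\begin{proof}
The vertices of $\sigma$ correspond to a flag of open simplices of $\Delta$.
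Since the sets $L_0\cup F_j$ are closed, labels do not decrease as we go up the flag.
A sequence as in the statement would therefore give a flag of $2\ell+1$ simplices lying alternately inside and outside $\Sigma$,
with $\ell+1$ of them inside.
Two of these, $\tau<\tau''$, lie in the same $\Lambda_i$, and there is a simplex $\tau'$ outside $\Sigma$ with $\tau<\tau'<\tau''$.
Then $\tau'\subset\overline{\Lambda_i}\setminus\Lambda_i$. This set is closed, so it contains $\tau$, contrary to $\tau\subset\Lambda_i$.
\end{proof}

For $J\subset I\subset[0,N]$ let $C(J,I)$ be the chain complex whose basis consists of the simplices $\sigma$ of $\Delta'$ with
$$J\subset\lambda(\sigma)\subset I.$$
The empty simplex is allowed, in degree $-1$.
More formally, $C(J,I)$ is the quotient of the augmented chain complex of $\Co(L_I)$ by the subcomplex of simplices which miss some
label from $J$.
Put $h_q(J,I)=\dim H_q(C(J,I))$. By Lemma~\ref{le:core}, $h_q(\emptyset,I)=\rb_q(L_I)$.
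For $a\in J$ there is an exact sequence
$$0\to C(J\setminus\{a\},I\setminus\{a\})\to C(J\setminus\{a\},I)\to C(J,I)\to0.$$
So $h_q(J,I)\le h_q(J\setminus\{a\},I)+h_{q-1}(J\setminus\{a\},I\setminus\{a\})$, and induction on $|J|$ gives
\begin{equation}\label{eq:cube}
h_q(J,I)\le\sum_{D\subset J}\rb_{q-|D|}(L_{I\setminus D}).
\end{equation}

Call a set $J=\{a_1<\cdots<a_j\}\subset[1,N]$ {\em alternating} if $a_i\in Y$ for odd $i$ and $a_i\in Z$ for even $i$.
For such $J$ put
$$U_J=[a_1,a_2]\cup[a_3,a_4]\cup\cdots,$$
where the last interval is $[a_{j-1},a_j]$ for even $j$, and $[a_j,N]$ for odd $j$.
The empty set is alternating, with $U_\emptyset=\emptyset$.

\begin{lemma}\label{le:alt}
For every integer $m$,
$$\rb_m(\Sigma)\le\sum_{\substack{J\ {\rm alternating}\\ |J|\le2\ell}}\ \sum_{D\subset J}
\rb_{m+\lfloor|J|/2\rfloor-|D|}(L_{U_J\setminus D}).$$
\end{lemma}

\begin{proof}
For an alternating $J$ let $a=\max J$, with $a=0$ if $J=\emptyset$, and put
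$$V_J=(U_J\cap[1,a])\cup\{y\in Y|\> y>a\}.$$
Then $V_\emptyset=Y$, so that $h_m(\emptyset,V_\emptyset)=\rb_m(\Sigma)$.

Suppose that $|J|$ is even. Then $U_J\subset[1,a]$.
The simplices of $C(J,V_J)$ with no label greater than $a$ span the subcomplex $C(J,U_J)$.
Sort the remaining simplices by their {\em least} label $y$ greater than $a$; necessarily $y\in Y$.
On passing to a face this label can only increase or cease to exist, so we obtain a filtration by subcomplexes.
The simplices with a given $y$ are those with
$$J\cup\{y\}\subset\lambda(\sigma)\subset U_J\cup\{y\}\cup\{y'\in Y|\> y'>y\}=V_{J\cup\{y\}}.$$
Hence
\begin{equation}\label{eq:even}
h_q(J,V_J)\le h_q(J,U_J)+\sum_{y\in Y,\ y>a}h_q(J\cup\{y\},V_{J\cup\{y\}}).
\end{equation}

Suppose that $|J|$ is odd. Then $V_J\subset U_J$ and $U_J\setminus V_J=\{z\in Z|\> z>a\}$.
So $C(J,V_J)$ is a subcomplex of $C(J,U_J)$, and the quotient is spanned by the simplices having a label in $Z$ greater than $a$.
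Filter the quotient by the {\em greatest} such label $z$, which cannot increase on passing to a face.
The simplices with a given $z$ are those with
$$J\cup\{z\}\subset\lambda(\sigma)\subset(U_J\cap[1,z])\cup\{y\in Y|\> y>z\}=V_{J\cup\{z\}}.$$
The long exact sequence of the pair now yields
\begin{equation}\label{eq:odd}
h_q(J,V_J)\le h_q(J,U_J)+\sum_{z\in Z,\ z>a}h_{q+1}(J\cup\{z\},V_{J\cup\{z\}}).
\end{equation}

Start from $J=\emptyset$, $q=m$, and apply (\ref{eq:even}) and (\ref{eq:odd}) in turn.
Each alternating set $J$ is reached once, in degree $m+\lfloor|J|/2\rfloor$.
When $|J|=2\ell+1$, the complex $C(J,V_J)$ is zero by Lemma~\ref{le:flag}. Thus
$$\rb_m(\Sigma)\le\sum_{\substack{J\ {\rm alternating}\\ |J|\le2\ell}}h_{m+\lfloor|J|/2\rfloor}(J,U_J),$$
and (\ref{eq:cube}) completes the proof.
\end{proof}

\begin{lemma}\label{le:low}
For $0\le m<n$,
\begin{align}
\rb_m(\Sigma)&\le\sum_{J\subset Y,\ |J|\le m+1}\ \sum_{D\subset J}\rb_{m-|D|}(L_{J\setminus D}),\label{eq:low}\\
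\rb_m(\Sigma)&\le\sum_{J\subset Z,\ |J|\le n-m}\ \sum_{D\subset J}\rb_{m+|D|}(\Real^n\setminus L_{J\setminus D}).\label{eq:high}
\end{align}
\end{lemma}

\begin{proof}
Let $A,I\subset[0,N]$ be disjoint. Filter $C(\emptyset,A\cup I)$ by the number $|\lambda(\sigma)\cap I|$.
The successive quotients are direct sums of the complexes $C(J,A\cup J)$, each $J\subset I$ occurring once.
A $q$-simplex has at most $q+1$ labels, so by (\ref{eq:cube}),
$$\rb_q(L_{A\cup I})\le\sum_{J\subset I,\ |J|\le q+1}\ \sum_{D\subset J}\rb_{q-|D|}(L_{A\cup(J\setminus D)}).$$
For $A=\emptyset$, $I=Y$, $q=m$ this is (\ref{eq:low}).
For $A=\{0\}$, $I=Z$, $q=n-1-m$ it becomes (\ref{eq:high}) once (\ref{eq:alex}) is applied to every term on both sides.
\end{proof}

\begin{lemma}\label{le:cyl}
If $\rho$ is a surjective linear map defined on $\Real^n$, and $\bb_m(\rho(\Sigma))\neq0$, then $m+1\le3^k$.
\end{lemma}

\begin{proof}
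The whole tree has at most $1+3+\cdots+3^{k-1}=(3^k-1)/2$ vertices of the kinds counted in the multiplicative height.
By (\ref{eq:forms}), $\Sigma$ is invariant under translations by a subspace of codimension at most $3^k-1$.
The same is then true of $\rho(\Sigma)$, which is therefore homotopy equivalent to a semialgebraic set in a space of dimension at most $3^k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The number of pairs $D\subset J\subset[1,N]$ with $|J|\le\nu$ is at most
$$\sum_{j=0}^\nu(2N)^j\le(2N+1)^\nu\le7^{\nu k}.$$

(i) In Lemma~\ref{le:alt}, the set $U_J$ consists of at most $\ell$ disjoint intervals, and the elements of $D$ are among their endpoints.
So $U_J\setminus D$ also consists of at most $\ell$ intervals, and $L_{U_J\setminus D}$ is a Boolean combination of at most $2\ell$ sets $F_j$.
Summing over $m$ and using Lemma~\ref{le:few}, we get
$$\rb(\Sigma)\le7^{2\ell k}\,2^{26\ell k}<2^{32\ell k}.$$
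Since $\bb(\Sigma)\le\rb(\Sigma)+1$, this proves (i).

(ii) The inequality $k\ge\log_3(m+1)$ is Lemma~\ref{le:cyl} for the identity map.
For the other one it suffices to show, for each $\nu\in\{m+1,\ n-m,\ \ell\}$, that
$$\bb_m(\Sigma)\le2^{32\nu k}\qquad\text{and}\qquad m\le5\nu k.$$
The first inequality for $\nu=\ell$ follows from (i).
For $\nu=m+1$ and $\nu=n-m$, the sets on the right in (\ref{eq:low}) and (\ref{eq:high}), respectively, are Boolean combinations of at most
$2\nu$ sets $F_j$. Hence $\bb_m(\Sigma)\le1+7^{\nu k}2^{26\nu k}\le2^{32\nu k}$.

The second inequality is obvious if $\nu=m+1$ or $m=0$.
Let $m\ge1$, so that $\rb_m(\Sigma)\ne0$.
Some term on the right in (\ref{eq:high}) is then non-zero. Its degree is at least $m$, so $m\le4(n-m)k$ by Lemma~\ref{le:few}.
Likewise, some term in Lemma~\ref{le:alt} is non-zero. Its degree is at least $m-\lceil|J|/2\rceil\ge m-\ell$, so
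$m\le\ell+4\ell k\le5\ell k$.
\end{proof}

\section{Projections}

\begin{theorem}\label{th:proj}
Let a tree of multiplicative height $k$ test membership in $\Sigma\subset\Real^n$, and let $\rho:\Real^n\to\Real^{n-r}$, $0\le r<n$,
be the coordinate projection. If $\bb_m(\rho(\Sigma))\ne0$, then
$$k\ge\max\left\{\frac{\log\bb_m(\rho(\Sigma))}{14(m+1)},\ \log_3(m+1)\right\}.$$
\end{theorem}

Write points of $\Real^n$ as $(\x,\y)$, with $\rho(\x,\y)=\x$.
For a leaf set $L$ and numbers $\delta>0$, $\eps\ge0$, define a compact set $L(\delta,\eps)$ as follows.
Replace the conditions $f>0$, $f<0$, $f=0$ along the path by $f\ge\delta$, $f\le-\delta$, $-\eps\le f\le\eps$ respectively, and add the
condition $|\x|^2+|\y|^2\le1/\delta$.
Let $\Sigma(\delta,\eps)$ be the union of the sets $L(\delta,\eps)$ over all Yes leaves.

The next lemma is a version of the approximation theorem of \cite{GV09} (see also \cite[Section~2]{GV17}).
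We need only an inequality, for which there is a short direct proof.

\begin{lemma}\label{le:approx}
There are positive $\delta_0,\eps_0,\ldots,\delta_m,\eps_m$ such that the set $T=\bigcup_{i=0}^m\Sigma(\delta_i,\eps_i)$ satisfies
$\bb_m(\rho(\Sigma))\le\bb_m(\rho(T))$.
\end{lemma}

\begin{proof}
Let $S=\rho(\Sigma)$. Triangulate $\Sph^{n-r}$ compatibly with $S$ and $\{\infty\}$. Then $\St(S)$ is an open neighbourhood of $S$ in $\Real^{n-r}$.
For fixed $\delta$, the compact sets $\Sigma(\delta,\eps)$ decrease to $\Sigma(\delta,0)\subset\Sigma$ as $\eps\to0$.
So there is $\eps(\delta)>0$ such that $\rho(\Sigma(\delta,\eps(\delta)))\subset\St(S)$. Let $O_\delta$ be the interior of this image.

The function
$$\varphi(\x)=\sup\{\delta\in(0,1]|\> \x\in\rho(\Sigma(\delta,0))\}$$
is positive and semialgebraic on $S$.
If $\delta'>\delta$, then $\Sigma(\delta',0)$ lies in the interior of $\Sigma(\delta,\eps(\delta))$.
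Since $\rho$ is open, it follows that $\{\varphi>\delta\}\subset O_\delta$.

We claim that any compact semialgebraic $A\subset S$ of dimension at most $e$ is covered by $e+1$ of the sets $O_\delta$.
This is clear for $e=-1$, when $A=\emptyset$.
For $e\ge0$, the semialgebraic function $\varphi|_A$ is continuous outside a closed semialgebraic subset $A'\subset A$ of dimension less than $e$.
By induction, $e$ of the sets cover $A'$.
The part of $A$ that they leave uncovered is compact, and $\varphi$ is continuous and positive on it. So this part lies in one more set $O_\delta$.

Apply the claim to the $m$-skeleton $A$ of $\Co(S)$. We obtain $T$ with $A\subset\rho(T)\subset\St(S)$.
By Lemma~\ref{le:core}, the map $H_m(A)\to H_m(\St(S))\cong H_m(S)$ is onto, and it factors through $H_m(\rho(T))$.
\end{proof}

\begin{lemma}\label{le:fibre}
Let $k\ge1$, and let each of $X_0,\ldots,X_p$ be of the form $L(\delta,\eps)$, with its own $L$, $\delta$ and $\eps$. Then the set
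$$W=\{(\x,\y_0,\ldots,\y_p)|\> (\x,\y_i)\in X_i\ \text{for all}\ i\}$$
satisfies $\bb(W)\le3^{6(p+1)k}$.
\end{lemma}

\begin{proof}
Let the $p+1$ paths contain altogether $s$ tests and $t$ multiplications of non-constant polynomials, so that $s+t\le(p+1)k$.
The set $W$ is defined by the $p+1$ inequalities $|\x|^2+|\y_i|^2\le1/\delta_i$ and by at most $2s$ other non-strict inequalities,
whose polynomials form a family of complexity at most $t$.
By (\ref{eq:forms}), applied to each path, these polynomials depend on at most $s+2t$ linear forms, each of the kind
$\langle\alpha,\x\rangle+\langle\beta,\y_i\rangle$.

Let $E$ be the span of all the vectors $\alpha$, and $E_i$ the span of the vectors $\beta$ occurring with $\y_i$.
The subspace $P=E\times E_0\times\cdots\times E_p$ has dimension $d\le2s+4t$.
The linear homotopy from the identity to the orthogonal projection onto $P$ preserves all the forms, and increases none of the norms
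$|\x|$, $|\y_i|$. Hence $W\simeq W\cap P$.
Lemma~\ref{le:milnor}(i), applied in $P$, gives
$$\log_3\bb(W)\le d+t+(2s+p+1)\le4s+5t+p+1\le6(p+1)k.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:proj}]
The case $k=0$ is trivial, so let $k\ge1$. By Lemma~\ref{le:cyl}, $m+1\le3^k$.
The set $T$ from Lemma~\ref{le:approx} is thus a union of at most $(m+1)3^k\le3^{2k}$ sets of the form $L(\delta,\eps)$.
Let $X$ be the {\em disjoint} union of these sets, and apply Proposition~\ref{pr:descent} to the map $X\to\rho(T)$ induced by $\rho$.
The space $W_p$ is a disjoint union of at most $3^{2(p+1)k}$ compact sets of the kind considered in Lemma~\ref{le:fibre}. Therefore
$$\bb_m(\rho(\Sigma))\le\bb_m(\rho(T))\le\sum_{p=0}^m3^{8(p+1)k}\le2\cdot3^{8(m+1)k}\le2^{14(m+1)k}.\qedhere$$
\end{proof}

\section{Sharpness}

The trees constructed in this section only compare input variables with constants.

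\begin{theorem}\label{th:sharp}
Let $B\ge1$.
\begin{itemize}
\item[(i)] Let $0\le m<n$, $\ell\ge1$ and $\mu=\min\{m+1,\ n-m,\ \ell\}$.
There is a union $\Sigma\subset\Real^n$ of $\ell$ locally closed semialgebraic sets, with $\bb_m(\Sigma)\ge B$, having a tree of height at most
$$\frac{m+2\log B}{\mu}+\log(m+1)+5.$$
\item[(ii)] Let $r\ge1$ and $0\le m<n-r$.
There is an open set $\Sigma\subset\Real^n$, with $\bb_m(\rho(\Sigma))\ge B$, having a tree of height at most
$$\frac{2\log B}{m+1}+2\log(m+3)+6.$$
\end{itemize}
\end{theorem}

\begin{proof}
(i) Put $h=\lceil(\log B)/\mu\rceil+1$ and $M=2^h-1$, so that $M^\mu\ge B$.
Write $m+1=q_1+\cdots+q_\mu$ with $1\le q_i\le\lceil(m+1)/\mu\rceil$. Then $q_i-1\le m/\mu$.
Split $\x\in\Real^{m+1}$ into blocks $\x_i\in\Real^{q_i}$, and let
$$E_i=\{1,\ldots,M\}\times\{0\}^{q_i-1}\subset\Real^{q_i},\qquad
\Omega=\Real^{m+1}\setminus(E_1\times\cdots\times E_\mu).$$
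The set $\Omega$ is the complement of $M^\mu$ points, hence $\bb_m(\Omega)\ge B$.
Membership in $E_i$ is tested by $q_i-1$ sign tests and a binary search with $h$ comparisons. Each comparison takes two vertices.

Take a binary tree of height $\lceil\log\mu\rceil$ with leaves $1,\ldots,\mu$, and assign a new input variable $y_v$ to each of its $\mu-1$
internal vertices $v$.
Given $\y\in\Real^{\mu-1}$, descend from the root, moving from $v$ to its left child if $y_v\le0$ and to its right child otherwise.
Let $i(\y)$ be the leaf reached, and define
$$\Sigma=\{(\x,\y)\in\Real^{m+1}\times\Real^{\mu-1}|\> \x_{i(\y)}\notin E_{i(\y)}\}.$$
This is the union of the $\mu\le\ell$ locally closed sets $\{\x|\>\x_i\notin E_i\}\times\{\y|\> i(\y)=i\}$.
To test membership, find $i(\y)$ and examine only the block with that number.
The height is at most $\lceil\log\mu\rceil+m/\mu+2h$, which is within the stated bound.

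The map $(\x,\y)\mapsto\x$ sends $\Sigma$ to $\Omega$. We show that it has a continuous section.
Let $d_i(\x)$ be the distance from $\x_i$ to $E_i$.
For a vertex $w$ of the binary tree let $d_w(\x)$ be the maximum of $d_i(\x)$ over the leaves $i$ of the subtree rooted at $w$. Put
$$y_v(\x)=d_{{\rm right}(v)}(\x)-d_{{\rm left}(v)}(\x).$$
The descent determined by $\y(\x)$ ends at a leaf $i$ for which $d_i(\x)$ is maximal.
For $\x\in\Omega$ this maximum is positive, that is, $(\x,\y(\x))\in\Sigma$.
Hence $\bb_m(\Sigma)\ge\bb_m(\Omega)\ge B$.
Finally, $m+\mu\le n$, and we multiply $\Sigma$ by $\Real^{n-m-\mu}$.

(ii) Define $h$, $M$ and $\Omega$ as above with $\mu=m+1$, so that all $q_i=1$. Let
$$\Sigma=\bigcup_{i=1}^{m+1}\{(\x,y)\in\Real^{m+1}\times\Real|\> i-1<y<i,\ x_i\notin\{1,\ldots,M\}\}.$$
This set is open, and its projection to $\Real^{m+1}$ is $\Omega$.
A binary search locating $y$ among $0,\ldots,m+1$, followed by one for the relevant $x_i$, has height at most
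$2\lceil\log(m+3)\rceil+2h$.
For larger $n-r$ or $r$, add variables on which $\Sigma$ does not depend.
\end{proof}

A tree of height zero cannot produce a Betti number greater than 1. So Theorems~\ref{th:main}, \ref{th:proj} and \ref{th:sharp}
combine into the following statement, in which the implied constants are absolute.

\begin{corollary}\label{cor:theta}
Let $B\ge2$.
For $0\le m<n$ and $\ell\ge1$, the least height of a tree testing membership in some union $\Sigma\subset\Real^n$ of $\ell$ locally closed
semialgebraic sets with $\bb_m(\Sigma)\ge B$ is
$$\Theta\left(\frac{m+\log B}{\min\{m+1,\ n-m,\ \ell\}}+\log(m+2)\right).$$
For $r\ge1$ and $0\le m<n-r$, the least height of a tree testing membership in some $\Sigma\subset\Real^n$ with
$\bb_m(\rho(\Sigma))\ge B$ is
$$\Theta\left(\frac{\log B}{m+1}+\log(m+2)\right).$$
\end{corollary}

\begin{corollary}\label{cor:false}
There are no constant $c>0$ and function $\psi$ such that every tree for every bounded semialgebraic $\Sigma\subset\Real^n$ has height
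at least $c\log\bb(\Sigma)-\psi(n)$.
\end{corollary}

\begin{proof}
Fix $m$ with $2/(m+1)<c$, and apply Theorem~\ref{th:sharp}(i) with $n=2m+1$ and $\ell=m+1$.
Intersect $\Sigma$ with a cube containing cycles that represent a basis of $H_m(\Sigma)$.
This keeps $\bb_m\ge B$ and adds at most $4n$ to the height. Now let $B\to\infty$.
\end{proof}

\section{Applications}

We extend the two examples of \cite{GV17} to situations in which the relevant homology has high degree.

\subsection*{``Counting non-integers''}

Fix an integer $M\ge6$ and a non-empty proper subset $R\subset\{0,\ldots,n\}$ consisting of $\ell$ intervals of integers.
\medskip

{\em Given a point of the cube $[1,M]^n\subset\Real^n$, decide whether the number of its non-integer coordinates belongs to $R$.}
\medskip

The problem ``Parity of integers'' of \cite{GV17} is the case $R=\{0,2\}$.
Binary search solves the problem with height $O(n\log M)$. For bounded $\ell$ this is optimal, however long the intervals are.

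\begin{theorem}
Any tree testing membership in the set $\Sigma_R$ of accepted points has height at least $n\log\lfloor M/3\rfloor/(32\ell)$.
\end{theorem}

\begin{proof}
Divide $[1,M]^n$ into unit cubes. The set $\Sigma_R$ is the union of the open faces whose dimensions lie in $R$.
It is thus a union of $\ell$ differences of skeleta, each of them locally closed.
By Theorem~\ref{th:main}(i) it suffices to show that $\bb_{|R|-1}(\Sigma_R)\ge\lfloor M/3\rfloor^n$.
By Lemma~\ref{le:core} we may replace $\Sigma_R$ by $\Co(\Sigma_R)$, a complex of dimension $|R|-1$.
So we only need $\lfloor M/3\rfloor^n$ non-zero cycles of this dimension with disjoint supports.
We use a construction familiar from Coxeter complexes (cf. \cite{Bjorner}).

For $0\le i\le n$ let $v_i$ be the point whose first $i$ coordinates are $1/2$ and whose other coordinates are $0$.
Let $s_0$ be the reflection $x_1\mapsto1-x_1$, let $s_n$ be $x_n\mapsto-x_n$, and for $0<i<n$ let $s_i$ exchange $x_i$ and $x_{i+1}$.
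Each $s_i$ preserves the tiling of $\Real^n$ by unit cubes, and fixes all $v_j$ with $j\ne i$.
The group $\Gamma$ generated by the $s_i$ with $i\in R$ fixes every $v_j$ with $j\notin R$. There is such a $j$, so $\Gamma$ is finite.
Let $\tau$ be the oriented simplex with vertices $v_i$, $i\in R$, and put
$$\zeta=\sum_{w\in\Gamma}\det(w)\,w\tau.$$
In $\partial\zeta$, the contributions of $w$ and $ws_i$ coming from the facet opposite to $v_i$ cancel. Hence $\zeta$ is a cycle.
If $w\in\Gamma$ maps $\tau$ to itself, then it fixes each vertex of $\tau$, since these are barycenters of faces of different dimensions.
Such a $w$ fixes all of $v_0,\ldots,v_n$ and is the identity. Hence $\zeta\ne0$.

For $j\notin R$, the support of $\zeta$ lies in the union of the unit cubes containing $v_j$, and so in $[-1,1]^n$.
The translates of $\zeta$ by the vectors in $\{2,5,\ldots,3\lfloor M/3\rfloor-1\}^n$ are the required cycles.
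\end{proof}

For example, let $n\ge4$ and $R=\{0\}\cup\{2,\ldots,\lfloor n/2\rfloor\}$. We get the tight bound $\Omega(n\log M)$.
Here $\Sigma_R$ is not locally closed, so (\ref{eq:yao}) does not apply to it, while (\ref{eq:gv}) applied to the same cycles
loses a factor of order $n$.

\subsection*{``Holes in a shadow''}

Let $\Sigma\subset\Real^n$ be compact and semialgebraic, and let $\rho:\Real^n\to\Real^d$ be a surjective linear map.
Suppose that $\Real^d\setminus\rho(\Sigma)$ has $C\ge1$ bounded connected components.
Alexander duality gives $\bb_{d-1}(\rho(\Sigma))=C$.
A linear change of coordinates does not affect the multiplicative height.
So, by Theorem~\ref{th:proj}, every tree for $\Sigma$ has height at least $(\log C)/(14d)$, whereas (\ref{eq:gvproj}) has $d^2$
in the denominator.
For a curve and $d=2$ this is the crossing number bound of \cite{GV17}, now without the term $-c_2n$.

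\end{document}
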